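# Iteration-independent suppression of coherent error for Grover's algorithm using mirrored randomized compiling with trapped-ion gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent control errors accumulate over the iterations of Grover's algorithm. Ishii et al. reduced them on a trapped-ion computer by combining randomized compiling with ancilla error detection, and found that the gain depends on the oracle. Here we prove that this combination loses the quadratic speedup in long searches, and we give a compilation that keeps it.

Under independent randomization, one gate over-rotated by $\varepsilon$ limits the success probability after $T$ iterations on $N$ items to $O(T/(\varepsilon^2N))$, with or without post-selection. Our compilation randomizes one short block once, reuses it with its exact mirror image, and spends composite pulses only on infrequent operations. Every physical gate, including those in the oracle, may carry an unknown over-rotation of at most $\varepsilon$.

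Let one iteration have $S$ two-qubit gates. For any fixed $\gamma>0$ we use at most $(1+\gamma)TS$ two-qubit gates, and for every oracle the output is within total variation distance $O(S\varepsilon^2+(\log T)/T)$ of the ideal output. The errors may also drift during the run, by an inverse-polynomial total amount. Any fixed $\varepsilon<1$ can be tolerated with overhead $O(\log S)$, compared with $O(\log TS)$ for gate-by-gate composite pulses. The results are analytical and asymptotic.

## 1 Introduction

Grover's algorithm [1] gains its advantage by repeating one circuit many times, and the same repetition amplifies small control errors [2]. On processors without fault tolerance, this limits the size of a useful search. Trapped ions are a natural setting for the problem, because their long coherence times leave miscalibrated pulses as an important source of error.

Several methods suppress such errors. Randomized compiling (RC) and Pauli-frame randomization make them stochastic [3,4], and even one random realization removes their constructive build-up [5]. Hidden inverses cancel the over-rotations of nearby gates [6]. Composite pulses correct each gate to a chosen order, at a cost that grows with the order [7,8]. Error detection (ED) discards shots that fail a check [9]. Ishii et al. [10] combined RC with ED on the ancillas of a six-qubit, one-iteration Grover circuit. On a trapped-ion device this lowered the total variation distance (TVD) by a mean factor of about 1.9, more than either method alone, and the gain varied with the oracle.

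For long searches, the theory distinguishes irreversible from reversible errors. Random oracle faults can destroy the speedup [11–13]. Independent qubit noise after each query can be overcome with $\tilde O(N^{1/2+c})$ queries if all other gates are ideal [14]. Reversible errors are milder. Amplitude amplification tolerates an imperfect state preparation whose exact inverse is available [15], and Reichardt and Grover used this structure to correct systematic errors [16].

Two results on reversible errors are closest to ours. Høyer, Mosca and de Wolf search with $O(\sqrt N)$ calls to a bounded-error oracle, assuming that all other gates are exact [17]. Tulsi allows reproducible, reversible errors of size $\Delta$ in both reflections and obtains $N^{1/2+O(\Delta^2)}$ queries; the slowdown is constant if the errors affect only the phases of the selected states [18].

In this work, we treat a gate-level model in which every pulse is over-rotated and the errors need not be exactly reproducible. We first show that RC with ED requires $\varepsilon=O(N^{-1/4})$ to keep its success probability. We then give a compilation whose error bound is, up to a constant and a term that vanishes with $T$, that of *one* iteration under RC. It raises the tolerable over-rotation to order $S^{-1/2}$, holds uniformly over oracles, and has a gate overhead arbitrarily close to 1.

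The construction uses known ideas: nested search on blocks [19–22], precision that increases with the nesting level [17,23], and isolation by random linear maps [24]. Our contribution is to arrange them so that almost all gates need no protection, and to bound the full output distribution.

## 2 Noise model and compilation procedures

### 2.1 Implementation of Grover's algorithm with noisy native gates

Let $N=2^n$ with $n\ge3$. Let $M\subset\{0,1\}^n$ be a set of $r\ge1$ marked strings with indicator function $f$, and put $\sin^2\theta=r/N$. After $T$ ideal iterations the output distribution is

$$\mathcal P_{\rm ideal}=\sin^2((2T+1)\theta)\,\mathrm{Unif}(M)+\cos^2((2T+1)\theta)\,\mathrm{Unif}(M^c).\tag{1}$$

The oracle is any given circuit with $S_f$ two-qubit gates that ideally maps $|z\rangle|0\rangle$ to $(-1)^{f(z)}|z\rangle|0\rangle$. The diffusion operator is the Toffoli ladder used in [10], with $6n-11$ two-qubit gates (Section 5.1). One iteration therefore has

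$$S=S_f+6n-11$$

two-qubit gates, and the textbook circuit has $TS$.

The native operations are virtual $Z$ rotations, which are exact, and $\pi/2$ *pulses* about a generator $G\in\{X_i,\,X_iX_j\}$. These give the GPI2 and Mølmer–Sørensen gates. The $t$-th pulse of a run acts as

$$\exp\!\left[-i\sigma\tfrac{\pi}{4}\bigl(1+\delta_G(t)\bigr)G\right],\qquad \sigma=\pm1.\tag{2}$$

The sign $\sigma$ is set by the drive phase. The over-rotations are unknown and may differ between ions and between pairs. They are independent of the compiler's random choices. We measure their size and their drift by

$$|\delta_G(t)|\le\varepsilon\le1,\qquad \nu=\sum_t\max_G|\delta_G(t+1)-\delta_G(t)|.\tag{3}$$

Errors with $\nu=0$ are called *static*. Initialization and the final measurement are ideal. Over-rotation is also the coherent error used in the simulations of [10].

A CNOT or CZ costs one two-qubit pulse, and any one-qubit gate costs two pulses. A circuit with $s$ two-qubit gates on $k$ qubits thus has at most $5s+2k$ pulses. Logarithms are to base 2.

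### 2.2 Quantum error suppression

We use three tools. The two lemmas below are versions of known techniques and are proved in Section 5.2.

#### 2.2.1 Randomized compiling

Tracking a Pauli frame, as in [4], gives the error of each pulse an independent random sign.

**Lemma 1.** *A circuit of $L$ pulses can be randomized, by changing only the signs of its pulses and $Z$ angles, so that it implements a random unitary $\tilde{\mathcal U}$ followed by a known Pauli operator $\Lambda$. For any input state and measurement event, let $p$ be the probability of the event under $\tilde{\mathcal U}$, and $p_0$ its ideal probability. Then*

$$|\mathbb E(p-p_0)|\le L\varepsilon^2,\qquad \mathbb E(p-p_0)^2\le L\varepsilon^2.$$

#### 2.2.2 Mirrored circuits and coherent error detection

The *mirror* of a pulse sequence is the reversed sequence with all signs and $Z$ angles negated. For static errors, Eq. (2) shows that it is the exact inverse of the noisy sequence [6].

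Let $A$ be any unitary, $\Pi$ a projector, and $R=2|0\rangle\langle0|-I$. Put $\psi=A|0\rangle$ and $a=\|\Pi\psi\|^2=\sin^2\phi$. For odd $K$, amplitude amplification [15] gives

$$\bigl(ARA^\dagger(I-2\Pi)\bigr)^{(K-1)/2}\psi=\Gamma_K(\psi):=\frac{\sin K\phi}{\sin\phi}\,\Pi\psi+\frac{\cos K\phi}{\cos\phi}\,(I-\Pi)\psi.\tag{4}$$

This holds for a noisy $A$, provided that $R$ acts on *every* qubit that $A$ touches. The reflection then tests whether the ancillas have returned to zero, as ED does, but without measuring them.

The probability of $\Pi$ in the state (4) is

$$F_K(a)=\sin^2(K\arcsin\sqrt a)=\tfrac12\bigl[1-\mathcal T_K(1-2a)\bigr],$$

where $\mathcal T_K$ is the Chebyshev polynomial. Markov's inequality for polynomials gives

$$|F_K^{(j)}(a)|\le(2K^2)^j\qquad(0\le a\le1).\tag{5}$$

#### 2.2.3 Protected pulses

Write $\tau=\sin(\pi\varepsilon/2)$.

**Lemma 2.** *For each integer $q\ge1$ there is a fixed sequence of $4q-1$ pulses about $G$, interleaved with $Z$ rotations, that is within $\sqrt2\,\tau^q$ of the ideal pulse in operator norm for every static error of size at most $\varepsilon$.*

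A circuit is *protected to order $q$* if each of its pulses is replaced by this sequence.

### 2.3 Construction of the error-suppressed circuit

Fix a constant $b\in(0,1/2]$, to be chosen in terms of $\gamma$, and let $T$ be large. Let $K_1$ be the least odd integer that is at least $1/b$, and $K_2$ the least odd integer that is at least $\log T$. For $\ell=1,2$, let $m_\ell$ be the least integer with $K_\ell2^{-m_\ell/2}\le b$. Put $m=m_1+m_2$ and

$$v_0=F_{K_1}(2^{-m_1}),\qquad w_0=F_{K_2}(2^{-m_2}v_0),\qquad g=\sqrt{2^mw_0}.$$

Let $K_3$ be an odd integer nearest to $(2T+1)/g$.

For $0\le Kx\le1$ we have $Kx\bigl(1-(Kx)^2/6\bigr)\le\sin(K\arcsin x)\le Kx$. Applying this twice, and using $K_\ell2^{-m_\ell/2}>b/\sqrt2$, gives

$$(1-b^2/6)^2K_1K_2\le g\le K_1K_2,\qquad w_0\ge b^4/5.\tag{6}$$

The circuit has three $n$-qubit registers $Y,Y_2,Y_1$ and two index registers $U_1,U_2$ of $m_1$ and $m_2$ qubits. Each level $\ell=1,2,3$ has its own ancillas $W_\ell$. Draw a uniformly random binary $n\times m$ matrix $V=(V_1\ V_2)$. A basis state of $Y,U_1,U_2$ represents the string

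$$z=y\oplus Vu=y\oplus V_1u_1\oplus V_2u_2.$$

**Level 1 (unprotected).** The block $B_1$ acts on $U_1,Y_1,W_1$. It prepares $U_1$ in uniform superposition and performs $(K_1-1)/2$ Grover iterations on $U_1$. Each iteration adds $V_1u_1$ to $Y_1$, calls the oracle on $Y_1$, undoes the addition, and applies diffusion to $U_1$. We randomize $B_1$ **once**, by Lemma 1. Every later occurrence uses this same sequence or its mirror.

**Level 2 (order $q_2=4$).** The circuit $A_1$ applies Hadamard gates to $U_2$, adds $y_2\oplus V_2u_2$ to $Y_1$, runs $B_1$, and undoes the Pauli operator $\Lambda$. Here $y_2$ is the content of $Y_2$. Set

$$B_2=(A_1R_1A_1^\dagger O_2)^{(K_2-1)/2}A_1.$$

The operator $R_1$ reflects about the zero state of $U_1,U_2,Y_1,W_1$, and $O_2$ applies the phase $(-1)^{f(y_2\oplus Vu)}$. Everything in $B_2$ outside the copies of $B_1$ is protected to order $q_2$.

**Level 3 (order $q_3=\lceil2\log T\rceil$).** The circuit $A_2$ applies Hadamard gates to $Y$, copies $Y$ into $Y_2$ with CNOTs, and runs $B_2$. The full circuit is

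$$(A_2R_2A_2^\dagger O_3)^{(K_3-1)/2}A_2.$$

The operator $R_2$ reflects about the zero state of all qubits except $W_3$, and $O_3$ applies $(-1)^{f(y\oplus Vu)}$. Everything outside the copies of $B_2$ is protected to order $q_3$.

All daggers denote mirrors. At the end we measure $Y,U_1,U_2$ and output $y\oplus Vu$.

## 3 Results and discussion

As in [10], we compare the output distribution $\mathcal P$, averaged over random compilations, with Eq. (1). The figure of merit is

$$d_{TV}=\tfrac12\sum_z|\mathcal P(z)-\mathcal P_{\rm ideal}(z)|=\max_E|\mathcal P(E)-\mathcal P_{\rm ideal}(E)|.$$

### 3.1 Analysis of quantum errors with randomized compiling and error detection

We first consider the protocol of [10], in which each gate of the textbook circuit is twirled independently and shots with a nonzero ancilla are discarded.

**Theorem 1.** *Let $r=1$ and let the oracle be ideal. Suppose that the only error is a static over-rotation $\varepsilon\in(0,1]$ on the pair of ions that carries the central CZ of the diffusion circuit. With RC and ED, no shot is discarded, and after any $T\ge1$ iterations the marked string appears with probability at most $210\,T/(\varepsilon^2N)$.*

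The expected number of oracle calls per success is therefore at least $\varepsilon^2N/210$. At the usual stopping time $T=\lfloor\pi/(4\theta)\rfloor$,

$$d_{TV}\ge1-\frac1N-\frac{165}{\varepsilon^2\sqrt N}.\tag{7}$$

The proof is a progress argument in the style of [12].

*Proof.* Twirling turns the error into $Z\otimes Z$ with probability $p=\sin^2(\pi\varepsilon/4)\in[\varepsilon^2/2,1/2]$, independently in each iteration. This fault is diagonal, so the ladder still returns its ancillas to zero.

Let $P_1$ project the first $n-1$ data qubits onto $|+\rangle^{\otimes(n-1)}$, and let $P_2$ project the last onto $|+\rangle$. On the data, the fault acts as $I-2Q$, where

$$Q=P_1(I-P_2)+(I-P_1)P_2.$$

The projector $Q$ annihilates $\psi_0=|+\rangle^{\otimes n}$. The mean diffusion operator is thus

$$\bar D=(2|\psi_0\rangle\langle\psi_0|-I)(I-2pQ)=2|\psi_0\rangle\langle\psi_0|-I+2pQ.$$

Let $z$ be the marked string, let $\bar z$ be $z$ with its last bit flipped, and put $O=I-2|z\rangle\langle z|$. The random state $\psi_t$ has mean $\chi_t=(\bar DO)^t\psi_0$. Define

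$$c_t=\langle z|\chi_t\rangle,\quad d_t=\langle\bar z|\chi_t\rangle,\quad h_t=\|QO\chi_t\|,\quad \Delta=\mathbb E\|\psi_T-\psi_0\|^2=2-2\langle\psi_0|\chi_T\rangle.$$

Each iteration lowers $\langle\psi_0|\chi_t\rangle$ by $2c_t/\sqrt N$ and lowers $\|\chi_t\|^2$ by $4p(1-p)h_t^2$. Hence

$$\Delta=\frac4{\sqrt N}\sum_{t<T}c_t,\qquad 2p\sum_{t<T}h_t^2\le1-\|\chi_T\|^2\le\Delta.\tag{8}$$

The unit vector $(|z\rangle+|\bar z\rangle)/\sqrt2$ differs from its image under $Q$ by a vector of norm $\sqrt{2/N}$. Taking its inner product with $O\chi_t$ gives

$$|c_t-d_t|\le\sqrt2\,h_t+2/\sqrt N.$$

Applying $\langle z|+\langle\bar z|$ to $\chi_t=\bar DO\chi_{t-1}$ gives

$$|c_t+d_t|\le4/\sqrt N+|c_{t-1}-d_{t-1}|+2\sqrt2\,p\,h_{t-1}\le6/\sqrt N+2\sqrt2\,h_{t-1}.$$

Thus $|c_t|\le h_t/\sqrt2+\sqrt2\,h_{t-1}+4/\sqrt N$, which also holds at $t=0$ with $h_{-1}=0$. By Eq. (8) and the Cauchy–Schwarz inequality,

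$$\Delta\le6\sqrt{\frac{T\Delta}{pN}}+\frac{16T}N\le\frac\Delta2+\frac{26T}{pN}.$$

The success probability is at most $2/N+2\Delta\le105\,T/(pN)$. ∎

### 3.2 Main results on quantum error suppression

**Theorem 2.** *For every $\gamma>0$ there is a constant $C$ with the following property. From $n$, $T\ge1$ and an oracle circuit, one can construct a random pulse sequence on $O(S)$ qubits with at most $(1+\gamma)TS$ two-qubit pulses. For every marked set with $(2T+1)\theta\le\pi$, and all errors satisfying Eq. (3),*

$$d_{TV}\le C\left(S\varepsilon^2+\nu S\log2T+\frac{\log2T}{T}\right).\tag{9}$$

*The construction does not use $r$, $\varepsilon$ or the values $\delta_G$. It has no intermediate measurement and discards no shots.*

The allowed range of $T$ extends to twice the optimal stopping time. For comparison, Lemma 1 applied to the whole textbook circuit gives $O(TS\varepsilon^2)$. Theorem 2 removes the factor $T$. Its constant depends neither on the number of marked strings nor on which strings are marked.

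If a single iteration is already inaccurate, level 1 can be protected as well.

**Corollary 3.** *Let $0<\varepsilon<1$ and $0<\eta<1$, and put $q_1=\lceil\log(S/\eta)/\log(1/\tau)\rceil$. For $(2T+1)\theta\le\pi$, there is a compilation with $O(q_1TS)$ pulses and*

$$d_{TV}=O\!\left(\eta+\nu q_1S\log2T+\frac{\log2T}{T}\right),$$

*with absolute constants. For fixed $\varepsilon$ and $\eta$, the overhead is $O(\log S)$, independent of $T$.*

### 3.3 Analysis of the quantum error suppression effect

We now prove both statements. Constants may depend on $b$ unless they are called absolute.

For $T$ below a threshold $T_0(b)$, we use the textbook circuit with RC and enlarge $C$. We may therefore take $T$ large. Since $T\le\frac\pi2\sqrt N$, both $n$ and $S$ are then large, and $K_2=O(S)$. We may also assume $S\varepsilon^2\le1$, because Eq. (9) is otherwise trivial. In particular, $\tau\le\pi\varepsilon/2\le1/2$.

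Set $\rho=2^mr/N$. Since $r/N\le\pi^2/(2T+1)^2$, Eq. (6) gives

$$\rho=O\!\left(\frac{\log^2T}{T^2}\right)\le\frac12,\qquad K_3^2\rho=O(1).\tag{10}$$

Call an index $u$ *good* for $y$ if $y\oplus Vu\in M$. Call $y$ *empty* if it has no good index, and *simple* if it has exactly one. Each $u$ is good for exactly $r$ values of $y$. Hence, for every $V$, at most a fraction $\rho$ of all $y$ are nonempty.

#### 3.3.1 Number of two-qubit gates

By Section 5.1, an iteration of $B_1$ has at most $S$ two-qubit gates. Each remaining subroutine has $O(S)$ gates before protection, with an absolute constant.

The block $B_1$ occurs $K_2K_3$ times, counting mirrors. Level 2 adds $O(q_2K_2K_3S)$ pulses. Level 3 adds $O(q_3K_3S)$, where $q_3=O(K_2)$. For large $T$, Eq. (6) gives $K_1K_2K_3\le2T(1+b^2)$. The two-qubit count is therefore at most

$$\tfrac12K_1K_2K_3S+c_0K_2K_3S\le(1+b^2)(1+2c_0b)\,TS$$

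for an absolute constant $c_0$. We choose $b$ so that this is at most $(1+\gamma)TS$.

#### 3.3.2 Dependence on drift and on the number of iterations

Fix the random choices. Divide the run into segments: segment 0 is the first $A_2$, and each later segment is one factor $A_2R_2A_2^\dagger O_3$. Each segment has at most $L=O(S\log T)$ pulses. We make two replacements.

First, within segment $j$ we replace the errors by their values $\delta^{(j)}$ at its start. Each pulse changes in norm by at most the drift within that segment. The final state therefore changes by at most $L\nu$. Every mirror is now an exact inverse.

Second, we replace the level-3 protected pulses by ideal ones. By Lemma 2, the state changes by

$$O(K_3S\tau^{q_3})=O\!\left(T\cdot S\tau^2\cdot2^{-q_3}\right)=O(1/T).\tag{11}$$

Let $\Pi$ project onto the states with $y\oplus Vu\in M$. Segment $j\ge1$ now applies $(2|\psi_j\rangle\langle\psi_j|-I)(I-2\Pi)$, where

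$$\psi_j=\frac1{\sqrt N}\sum_y|y\rangle_Y\otimes B_2^{(j)}\,|y\rangle_{Y_2}|0\rangle\tag{12}$$

and $B_2^{(j)}$ is the noisy block with errors $\delta^{(j)}$.

The key fact is that **$B_2$ never touches $Y$**. Whatever errors occur inside it, empty values of $y$ contribute nothing to $\Pi\psi_j$. Let $\psi,\psi'$ be two states of the form (12) whose blocks differ by $D$ in operator norm. Put $a=\|\Pi\psi\|^2$ and $a'=\|\Pi\psi'\|^2$. Then

$$a,a'\le\rho,\qquad\|\psi-\psi'\|\le D,\qquad\|\Pi(\psi-\psi')\|\le\sqrt\rho\,D,\qquad|a-a'|\le2\rho D.$$

Consider the two coefficients in Eq. (4) as functions of $a\le1/2$. The first equals $1+2\sum_{l=1}^{(K-1)/2}\mathcal T_l(1-2a)$, so it is at most $K$ in modulus and has derivative $O(K^3)$. The second is at most $\sqrt2$ in modulus. Direct differentiation, using $|\sin K\phi|\le K\sin\phi$, shows that its derivative is $O(K^2)$. By Eq. (10), for all odd $K\le K_3$,

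$$\|\Gamma_K(\psi)-\Gamma_K(\psi')\|=O\!\left(K\sqrt\rho+K^3\rho^{3/2}+1+K^2\rho\right)D=O(D).\tag{13}$$

Segment $j$ maps $\Gamma_{2j-1}(\psi_j)$ exactly to $\Gamma_{2j+1}(\psi_j)$. Also,

$$\sum_j\|B_2^{(j)}-B_2^{(j-1)}\|\le L\nu.$$

Apply Eq. (13) at each boundary between segments, and once more to compare the last $\psi_j$ with $\psi_0$. This shows that the actual final state is within

$$O(\nu S\log T+1/T)\tag{14}$$

of $\Gamma_{K_3}(\psi_0)$. It remains to analyze that state, whose errors are static and equal to $\delta_G(1)$.

#### 3.3.3 Dependence on the marked set

Put $\zeta=S\varepsilon^2+\rho$. We say that a bounded random variable $x$ is *centered at* $x_0$ if both $|\mathbb E(x-x_0)|$ and $\mathbb E(x-x_0)^2$ are $O(\zeta)$. Three operations preserve this property:

- Averaging with fixed weights, by Jensen's inequality.
- Adding a bounded variable whose mean absolute value is $O(\zeta)$.
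- Applying a function of a fixed number of centered variables that has bounded first and second derivatives, by Taylor's theorem.

None of these requires independence.

**Level 1.** Fix $V$. Let $v_x$ be the distribution of $U_1$ after $B_1$ and the correction of $\Lambda$, when $Y_1$ starts in $x$. The block has $O(S)$ pulses. By Lemma 1, the probability of any set under $v_x$ is centered at its ideal value. If no string $x\oplus V_1u_1$ is marked, the ideal distribution is uniform. If exactly one is marked, its index has ideal probability $v_0$.

**Level 2.** Let $w_y$ be the distribution of $u$ after $B_2$, when $Y_2$ starts in $y$. Replacing the level-2 protected pulses by ideal ones changes $w_y$ in total variation by

$$O(K_2S\tau^4)=O(S^2\varepsilon^4)=O(S\varepsilon^2).\tag{15}$$

After this replacement, Eq. (4) applies exactly for each $y$. The starting distribution is $2^{-m_2}v_{y\oplus V_2u_2}(u_1)$.

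If $y$ is empty, amplification leaves this distribution unchanged. For each set $J$ of indices, $w_y(J)$ is then centered at $|J|/2^m$.

If $y$ is simple with good index $u$, the probability of $u$ becomes $F_{K_2}(2^{-m_2}v)$, where $v=v_{y\oplus V_2u_2}(u_1)$. By Eq. (5) and $K_2^22^{-m_2}\le1$, this function of $v$ has bounded first and second derivatives. Hence $w_y(u)$ is centered at $w_0$.

**Level 3.** In the state $\psi_0$, the string $z=y\oplus Vu$ has distribution

$$\mu(z)=\frac1N\sum_uw_{z\oplus Vu}(u).$$

Fix a set $E$ of strings, put $a_0=\rho w_0=g^2r/N$, and define

$$\alpha=\frac{\mu(E\cap M)}{a_0},\qquad\beta=\frac{\mu(M)}{a_0},\qquad\lambda=\mu(E\setminus M).$$

Since $\mu(M)\le\rho$, both $\alpha$ and $\beta$ lie in $[0,1/w_0]$.

Fix $z\in M$ and an index $u$. For each $u'\ne u$, the string $z\oplus V(u\oplus u')$ is uniform over the choice of $V$. Thus $z\oplus Vu$ is simple except with probability at most $\rho$. It follows that $w_{z\oplus Vu}(u)$, now including the randomness of $V$, is centered at $w_0$. We have

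$$\alpha=\frac1r\sum_{z\in E\cap M}\frac1{2^m}\sum_u\frac{w_{z\oplus Vu}(u)}{w_0}.$$

So $\alpha$ is centered at $\alpha_0=|E\cap M|/r$, and likewise $\beta$ is centered at 1.

For the unmarked strings, put $J_y=\{u:y\oplus Vu\in E\setminus M\}$, so that $\lambda=N^{-1}\sum_yw_y(J_y)$. Nonempty values of $y$ have total weight at most $\rho$. For every $V$,

$$\frac1N\sum_y\frac{|J_y|}{2^m}=\frac{|E\setminus M|}{N}=:\lambda_0.$$

Therefore $\lambda$ is centered at $\lambda_0$.

By Eq. (4), the probability of $E$ in the state $\Gamma_{K_3}(\psi_0)$ is

$$\alpha\,\frac{F_{K_3}(a_0\beta)}{\beta}+\lambda\,\frac{1-F_{K_3}(a_0\beta)}{1-a_0\beta}.\tag{16}$$

Dropping the last denominator costs $O(\rho)$. Moreover,

$$\frac{F_{K_3}(a_0\beta)}{\beta}=a_0\int_0^1F_{K_3}'(sa_0\beta)\,ds.$$

By Eq. (5) and $a_0K_3^2=O(1)$, the resulting function of $(\alpha,\beta,\lambda)$ has bounded first and second derivatives. The mean of Eq. (16) is therefore

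$$\alpha_0F_{K_3}(a_0)+\lambda_0\bigl(1-F_{K_3}(a_0)\bigr)+O(\zeta).\tag{17}$$

Finally, $|K_3g-(2T+1)|\le g$ and $K_3g\theta=O(1)$. Hence

$$\bigl|K_3\arcsin(g\sin\theta)-(2T+1)\theta\bigr|=O(g\theta)=O\!\left(\frac{\log T}{T}\right).$$

So $F_{K_3}(a_0)$ is within $O((\log T)/T)$ of $\sin^2((2T+1)\theta)$. Comparing with Eq. (1), expression (17) differs from $\mathcal P_{\rm ideal}(E)$ by $O(\zeta+(\log T)/T)$, uniformly in $E$. Adding Eq. (14) proves Theorem 2. ∎

*Proof of Corollary 3.* Take $b=1/2$. Protect $B_1$ to order $q_1$ instead of randomizing it, and set $q_2=2q_1$ and $q_3=q_1(1+\lceil\log T\rceil)$. We have $\tau^{q_1}\le\eta/S\le1/2$.

The level-1 probabilities are now within $O(\eta)$ of their ideal values. The bound in Eq. (15) becomes $O(K_2S\tau^{2q_1})=O(\eta^2)$, and that in Eq. (11) becomes $O(TS\tau^{q_3})=O(\eta)$. These were the only uses of the assumption $S\varepsilon^2\le1$. The proof therefore applies with $\zeta=\eta+\rho$, and all pulse counts, including $L$, are multiplied by $O(q_1)$. ∎

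### 3.4 Comparison with earlier methods

Table 1 compares the methods for one marked string, the optimal $T$, static errors and a small fixed target error.

**Table 1.** Cost relative to noiseless search. Here $c>0$ is a sufficiently small constant, depending on $\gamma$ and on the target error.

| Method | Errors tolerated | Overhead |
|---|---|---|
| RC and ED [10] | requires $\varepsilon=O(N^{-1/4})$, by Theorem 1 | 1 in two-qubit gates |
| Composite pulses on every gate [7,8] | any $\varepsilon<1$ | $O(1+\log(TS)/\log(1/\tau))$ in gates |
| Bounded-error search [17] | constant oracle error, all other gates exact | $O(1)$ in queries |
| Recursive search [18] | error $\Delta$ per reflection, exactly reproducible | $N^{O(\Delta^2)}$ in queries |
| Theorem 2 | $\varepsilon\le c/\sqrt S$ on every gate | $1+\gamma$ in two-qubit gates |
| Corollary 3 | any $\varepsilon<1$ on every gate | $O(1+\log S/\log(1/\tau))$ in gates |

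For an oracle of polynomial size, Theorem 2 raises the tolerance of RC and ED from exponentially small to inverse polynomial in $n$. For example, take $\varepsilon=N^{-1/5}$ in the instance of Theorem 1. Equation (7) gives $d_{TV}\to1$ with RC and ED, while Eq. (9) gives $d_{TV}=O(SN^{-2/5})$. The ratio of the two errors grows exponentially with $n$.

Gate-by-gate composite pulses have overhead of order $n/\log n$ at inverse-polynomial $\varepsilon$, and of order $n$ at constant $\varepsilon$. Our results reduce these to $1+\gamma$, in the range of Theorem 2, and to $O(\log n)$. An inverse-polynomial drift is also allowed, so the over-rotations need not stay within an exponentially small distance of values calibrated before the run.

The scope has three limits.

1. The constants are large and have not been optimized. We claim no improvement on the six-qubit, one-iteration circuit of [10], and we report no experiment or simulation.
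2. The model relies on errors that reverse with the drive phase. Detuning and phase offsets are not covered.
3. Stochastic noise is not suppressed. Faults of probability $p_s$ per two-qubit pulse add at most $(1+\gamma)TSp_s$ to Eq. (9), nearly the same bound as for the textbook circuit.

## 4 Conclusion

We have shown that independent randomization with ancilla post-selection cannot preserve the quadratic speedup of a long Grover search. It turns a reversible error into faults that the ancillas can miss and that accumulate over the iterations.

Randomizing one block once keeps the error reversible. Mirroring then prevents it from accumulating, and an idle outer register makes it a small relative change in the marked amplitude. Composite pulses are needed only for operations rare enough to cost an arbitrarily small fraction of the circuit.

The resulting bound is independent of the oracle instance and, for static errors, does not grow with the number of iterations. It remains open whether the $O(\log S)$ overhead at constant over-rotation is necessary, and how small a search can benefit in practice.

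## 5 Appendix

### 5.1 Implementation of the reflections and additions

**Reflections.** A reflection about the zero state of $k$ qubits is, up to one-qubit gates and a global phase, a multi-controlled $Z$. A ladder of $k-2$ relative-phase Toffoli gates computes the AND of $k-1$ inputs into clean ancillas. A CZ acts between the last ancilla and the remaining input, and the ladder is then undone. Each Toffoli costs three CNOTs [25], giving $6k-11$ two-qubit gates. The pair of qubits that carries the CZ is used nowhere else in the ladder.

**Additions.** Let $V'$ be a binary $n\times d$ matrix. To add $V'u$ to a register, step one clean ancilla through all $2^d$ parities of $u$ in cyclic Gray-code order, using one CNOT per step. Whenever the ancilla holds the parity given by row $i$ of $V'$, apply a CNOT from it to target qubit $i$. This uses at most $n+2^d$ CNOTs and returns the ancilla to zero.

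**Sizes.** The number $m_1$ depends only on $b$. For large $n$, an iteration of $B_1$ therefore has at most

$$S_f+2(n+2^{m_1})+6m_1-11\le S$$

two-qubit gates.

Since $2^{m_2}<2K_2^2/b^2\le n^3$ for large $n$, the columns of $V_2$ split into three groups of at most $\lceil\log n\rceil$ columns. Adding $V_2u_2$ then costs at most $9n$ CNOTs. The operators $O_2$ and $O_3$ add $Vu$ in place, call the oracle with the ancillas of their own level, and undo the addition.

We may assume that the oracle has at most $2S_f$ work qubits, since those not involved in a two-qubit gate can be removed. Each level thus has $O(S)$ qubits, and $R_1,R_2,O_2,O_3$ and the loading steps have $O(S)$ gates, with absolute constants.

### 5.2 Native gate decomposition of randomized and protected pulses

*Proof of Lemma 1.* Choose independent uniform signs $s_1,\dots,s_L$. Let $\tilde{\mathcal U}$ be the ideal circuit $\mathcal U$ with the error $e^{-is_k\pi\delta_kG_k/4}$ inserted after pulse $k$, where $\delta_k$ is that pulse's over-rotation.

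We build the physical sequence inductively, starting from the frame $\Lambda=I$. A $Z$ rotation is replaced by its conjugate under $\Lambda$, which changes at most the sign of its angle. For a pulse with intended sign $\sigma$, write $\Lambda G_k=cG_k\Lambda$ with $c=\pm1$, and apply the physical sign $cs_k$. Then

$$e^{-ics_k\pi(1+\delta_k)G_k/4}\Lambda=\Bigl[\Lambda\,e^{-i(s_k-\sigma)\pi G_k/4}\Bigr]\,e^{-is_k\pi\delta_kG_k/4}\,e^{-i\sigma\pi G_k/4}.$$

The bracket is $\Lambda$ or $\Lambda G_k$ up to a phase, and it becomes the new frame.

By independence, $\mathbb E\,\tilde{\mathcal U}=\kappa\,\mathcal U$ with $\kappa=\prod_k\cos(\pi\delta_k/4)$. For an input $\psi$, put $e=(\tilde{\mathcal U}-\mathcal U)\psi$. Then

$$\mathbb E\|e\|^2=2(1-\kappa)\le\pi^2L\varepsilon^2/16\le L\varepsilon^2.$$

For the projector $\Pi$ of the event,

$$\mathbb E(p-p_0)=\mathbb E\|\Pi e\|^2-2(1-\kappa)p_0.$$

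Both terms on the right lie in $[0,2(1-\kappa)]$, which gives the first bound. The second follows from $|p-p_0|\le\|e\|$. ∎

*Proof of Lemma 2.* We use Theorems 3 and 5 of [26], which refine [7]. Let $\tilde P,\tilde Q$ be real polynomials of degrees at most $k$ and $k-1$, with the parities of $k$ and $k-1$ respectively. Suppose that $\tilde P^2+(1-x^2)\tilde Q^2\le1$ on $[-1,1]$. Then there are phases $\varphi_0,\dots,\varphi_k$ and complex polynomials $P,Q$ with real parts $\tilde P,\tilde Q$ such that, for $\vartheta\in[0,\pi]$ and $x=\cos\vartheta$,

$$e^{i\varphi_0Z}\prod_{j=1}^k\left(e^{i\vartheta X}e^{i\varphi_jZ}\right)=\begin{pmatrix}P(x)&iQ(x)\sin\vartheta\\ iQ^*(x)\sin\vartheta&P^*(x)\end{pmatrix}.\tag{18}$$

Take $k=4q-1$, and define the odd polynomial

$$p_q(x)=\frac{\int_0^x(1-2t^2)^{2q-1}\,dt}{\int_0^{1/\sqrt2}(1-2t^2)^{2q-1}\,dt}.$$

For $x\in[0,1]$, put $\xi=|1-2x^2|$ and substitute $v=|1-2t^2|$. On either side of $x=1/\sqrt2$ this gives

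$$0\le1-p_q(x)\le\frac{\int_0^\xi v^{2q-1}(1-v)^{-1/2}\,dv}{\int_0^1v^{2q-1}(1-v)^{-1/2}\,dv}\le\xi^{2q}.\tag{19}$$

The last step follows by rescaling $v$ by $\xi$ in the numerator. In particular, $|p_q|\le1$ on $[-1,1]$. The polynomials

$$\tilde P(x)=\frac{p_q(x)}{\sqrt2},\qquad\tilde Q(x)=\frac{p_q(\sqrt{1-x^2})}{\sqrt2\,\sqrt{1-x^2}}$$

therefore satisfy the hypotheses.

Let $\mathcal W$ be the matrix (18) at $\vartheta=\pi(1+\delta)/4$, and let $\mathcal W_0=e^{i\pi X/4}$. Both lie in $SU(2)$, so

$$\|\mathcal W-\mathcal W_0\|^2=2-\operatorname{tr}(\mathcal W_0^\dagger\mathcal W)=2-p_q(\cos\vartheta)-p_q(\sin\vartheta)\le2|\cos2\vartheta|^{2q}\le2\tau^{2q}.$$

Conjugating by $Z$ gives the pulse of opposite sign. For a two-qubit pulse, $X_iX_j$ and $Z_i$ are anticommuting involutions. They act as $X$ and $Z$ on each of two invariant two-dimensional subspaces, so the same sequence and bound apply [8]. ∎
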